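\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\dv}[2]{[\,#1\mid #2\,]}

\title{The Quadratic Cost of Resolving Nondeterminism without Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A history-deterministic automaton can resolve its nondeterminism while reading the input, but the resolver may need exponential memory. Henzinger, Prakash, and Thejaswini showed that for coB\"uchi automata this memory can be replaced by randomness without adding states, and asked whether the same is true for parity automata.

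We show that the right bound is quadratic. Every history-deterministic parity automaton with $n$ states has an equivalent automaton with at most $n^2$ states and no new priorities on which a memoryless random resolver succeeds almost surely, even against an adaptive adversary. Conversely, $\Omega(n^2)$ states are necessary already for B\"uchi automata over three letters. The lower bound also shows that the quadratic determinisation of history-deterministic B\"uchi automata by Kuperberg and Skrzypczak is optimal up to a constant factor. The best earlier separation was $65$ states against $66$.

We also answer the other two questions of Henzinger, Prakash, and Thejaswini: stochastic resolvability is undecidable for B\"uchi and for coB\"uchi automata, and the correctness of a resolver can depend on its exact probabilities.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
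Nondeterministic automata over infinite words are compact, but in applications such as reactive synthesis a run has to be built before the rest of the input is known. History-deterministic (HD) automata~\cite{HP06} are those for which this is possible. They are defined by a game in which Adam supplies letters, Eve answers with transitions, and Eve must produce an accepting run whenever Adam's word is in the language. HD automata can be exponentially smaller than deterministic ones~\cite{KS15}, and so Eve may need exponential memory.

Henzinger, Prakash, and Thejaswini~\cite{HPT25} proposed replacing this memory by randomness. They call an automaton \emph{memoryless-adversarially resolvable} (MA) if Eve wins almost surely by drawing each transition from a distribution that depends only on the current state and letter. They also studied a weaker adversary who fixes the word in advance. This gives the \emph{stochastically resolvable} (SR) automata and their memoryless subclass (MR). They proved that every SR coB\"uchi automaton, and hence every HD coB\"uchi automaton, has an equivalent MA automaton with no more states. They asked whether this holds for all HD parity automata.

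For B\"uchi automata, $n^2$ states suffice, because HD B\"uchi automata can be determinised at that cost~\cite{KS15}. Whether determinisation needs any extra state was open for a decade, until Casares, Prakash, and Thejaswini~\cite{CPT26} gave a computer-aided proof that a certain $65$-state automaton needs $66$. For general parity automata, the only upper bound we know of in the literature is the exponential one that comes from determinisation.

The following example shows where a quadratic cost comes from. The input is a sequence of blocks $a^m c$, where the final bit $c$ says which of two moduli the length $m$ should be tested against. Counting modulo both numbers is expensive, so a small automaton guesses $c$ at the start of the block and runs one counter. Now suppose the language promises that a third modulus, applied to the previous block, predicts $c$ correctly infinitely often. Eve can run this third counter in her memory, at no cost in states. An automaton that is resolved without memory has to run two of the three counters at once.

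\paragraph*{Our results}
In Section~\ref{sec:size} we show that \emph{converting HD parity automata into MA automata costs $\Theta(n^2)$ states in the worst case} (Theorem~\ref{thm:main}). The upper bound does not depend on the number of priorities. The lower bound makes the example above precise. It answers the question of~\cite{HPT25} negatively, and shows that the determinisation of~\cite{KS15} is asymptotically optimal.

The main step towards the upper bound is that the language of an $n$-state HD parity automaton is recognised by an \emph{$n$-state probabilistic automaton that is almost surely correct against every adaptive adversary} (Theorem~\ref{thm:monitor}). Its architecture, nested deterministic graphs with random restarts, is that of the layered automata of Casares, L\"oding, and Walukiewicz~\cite{CLW26}, which extend the canonical coB\"uchi automata of Abu Radi and Kupferman~\cite{AK22}. What is new is the bound on its size in terms of an HD automaton. A bound of this kind is conjectured in~\cite{CLW26}, even for alternating HD automata. For Muller languages it follows from the work of Casares, Colcombet, Fijalkow, and Lehtinen~\cite{CCFL24}.

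In Section~\ref{sec:complexity} we settle the cases of the class-membership problem for MA, SR, and MR automata that were left open in~\cite{HPT25}. \emph{Checking SR and checking MR are undecidable}, and \emph{checking MA is NP-complete}, for both B\"uchi and coB\"uchi automata (Theorem~\ref{thm:complexity}). The same constructions show that exact probabilities matter for almost-sure resolvers, and that positive resolvability of automata on finite words, left open by Paul et al.~\cite{PPS25}, is undecidable. Table~\ref{tab:results} gives a summary.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & coB\"uchi & B\"uchi & Parity\\
\hline\hline
States needed, HD to MA & at most $n$~\cite{HPT25} & $\Theta(n^2)$ & $\Theta(n^2)$\\
\hline
Checking MA & NP-complete & NP-complete & NP-complete~\cite{HPT25}\\
\hline
Checking SR or MR & undecidable & undecidable & undecidable\\
\hline
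\end{tabular}
\caption{Entries without a citation are proved here. Membership in NP is from~\cite{HPT25}, and the B\"uchi upper bound $n^2$ was known from~\cite{KS15}.}
\label{tab:results}
\end{table}

\section{Automata and resolvers}\label{sec:prelims}

\subsection{Automata}
An \emph{$[i,j]$-parity automaton} $\Ac=(Q,\Sigma,\Delta,q_0)$ has transitions $q\xrightarrow{a:c}q'$ that carry a letter $a\in\Sigma$ and a priority $c\in\{i,\dots,j\}$. The set $\Delta_{q,a}$ of transitions from $q$ on $a$ is always nonempty. An infinite path is \emph{accepting} if the largest priority that occurs on it infinitely often is even. A \emph{run} is an infinite path from $q_0$. We write $\Lc(\Ac,q)$ for the set of words with an accepting path from $q$, and $\Lc(\Ac)=\Lc(\Ac,q_0)$. B\"uchi and coB\"uchi automata are the $[1,2]$- and $[0,1]$-parity automata. An automaton is \emph{determinisable by pruning} if deleting some transitions leaves an equivalent deterministic automaton.

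A \emph{probabilistic} parity automaton has in addition a distribution with full support on each $\Delta_{q,a}$.

\subsection{Resolvers}
In each round of the \emph{HD game} on $\Ac$, Adam picks a letter and Eve extends a run by a transition on that letter. Eve wins if the run is accepting or the word is not in $\Lc(\Ac)$. The automaton is HD if she has a winning strategy. Throughout, Adam sees the whole history and may randomise.

A \emph{resolver} is a finite-memory randomised strategy for Eve. It is \emph{memoryless} if it consists of one distribution on each $\Delta_{q,a}$. The automaton is MA if some memoryless resolver wins the HD game with probability $1$ against every strategy of Adam. A resolver is \emph{almost-sure} if on each fixed word of $\Lc(\Ac)$ its run is accepting with probability $1$. The automaton is SR if it has an almost-sure resolver, and MR if it has a memoryless one.

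We use three standard results about turn-based games on finite graphs. Recall that the complement of a parity condition is a parity condition, and that a disjunction of parity conditions is a Rabin condition.

\begin{fact}\label{fact:games}
\begin{enumerate}
\item In a game with an $\omega$-regular objective, one of the players has a pure finite-memory winning strategy~\cite{BL69}.
\item If Eve wins a game with a Rabin objective, she has a pure positional winning strategy~\cite{Zie98}.
\item If Eve wins a stochastic game with a Rabin objective almost surely, she can do so with a pure positional strategy~\cite{CAH05}.
\end{enumerate}
\end{fact}

\section{Comparing the sizes of HD and MA automata}\label{sec:size}
This section proves our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every HD $[i,j]$-parity automaton with $n$ states has an equivalent MA $[i,j]$-parity automaton with at most $n^2$ states.
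\item For every odd $k\geq 3$, there is an HD B\"uchi automaton with $7k+6$ states over three letters such that every equivalent MA parity automaton, and in particular every equivalent deterministic one, has at least $k(k+1)$ states.
\end{enumerate}
\end{theorem}

The worst-case cost is thus $\Theta(n^2)$ for every range of priorities that contains an odd priority below an even one. The coB\"uchi condition is the only nontrivial exception. In the first item, HD cannot be weakened to SR, since SR B\"uchi automata can be exponentially smaller than HD B\"uchi automata~\cite{HPT25}.

The first item rests on the following result.

\begin{theorem}\label{thm:monitor}
For every HD $[i,j]$-parity automaton $\Ac$ with $n$ states, there is a probabilistic $[i,j]$-parity automaton $\Mc$ with at most $n$ states and the following property. However Adam chooses letters while observing the run of $\Mc$, almost surely this run is accepting if and only if his word is in $\Lc(\Ac)$.
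\end{theorem}

Unlike an MA automaton, $\Mc$ may have accepting runs, of total probability $0$, on words outside the language. Removing those runs is what costs the second factor of $n$. We treat B\"uchi automata and the lower bound first, and then parity automata and the upper bound.

\subsection{B\"uchi automata}\label{sec:buchi}
For deterministic B\"uchi languages, randomness alone does not help against an adaptive adversary.

\begin{lemma}\label{lem:pruning}
If the language of an MA parity automaton is recognised by some deterministic B\"uchi automaton, then the MA automaton is determinisable by pruning.
\end{lemma}

The proof, in Appendix~\ref{app:size}, analyses the end components of the resolver. By this lemma, it is enough to prove a lower bound for deterministic automata.

\paragraph*{The language}
Fix an odd $k\geq3$, and put $N_0=k+1$, $N_1=k+2$, and $N_2=k$. These numbers are pairwise coprime. Let $\dv{N}{m}$ be $1$ if $N$ divides $m$, and $0$ otherwise. The language $L_k\subseteq\{a,0,1\}^\omega$ consists of the words
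\[
a^{m_0}c_0\,a^{m_1}c_1\,a^{m_2}c_2\cdots\qquad(m_j\geq0,\ c_j\in\{0,1\})
\]
for which each of the following two equations holds for infinitely many $j$:
\begin{align}
c_{j+1}&=\dv{N_2}{m_j},\label{eq:predict}\\
c_{j+1}&=\dv{N_{c_j}}{m_j}.\label{eq:check}
\end{align}
A deterministic B\"uchi automaton recognises $L_k$ by counting modulo $N_0N_1N_2$ and waiting for the two equations in turn.

\begin{lemma}\label{lem:small}
The language $L_k$ is recognised by an HD B\"uchi automaton with $7k+6$ states.
\end{lemma}
\begin{proof}
The automaton cycles through three phases $P$, $G$, and $C$. Its states are
\[
P(b,x)\quad(b\in\{0,1,\bot\},\ x\in\Zb_{N_2}),\qquad
G(b,x),\ C(b,x)\quad(b\in\{0,1\},\ x\in\Zb_{N_b}).
\]
There are $3k+2(2k+3)=7k+6$ of them, and $P(\bot,0)$ is initial. The letter $a$ increments $x$. The transitions on $c\in\{0,1\}$ are given below, where $z=1$ if $x=0$ and $z=0$ otherwise.
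\[
\begin{array}{c|c|c}
\text{from} & \text{if }c=b & \text{if }c\neq b\\\hline
P(b,x) & G(0,0)\text{ or }G(1,0) & P(z,0)\\
G(b,x) & C(1-z,0) & G(0,0)\text{ or }G(1,0)\\
C(b,x) & C(1-z,0) & P(\bot,0)
\end{array}
\]
The transitions from phase $C$ to phase $P$ have priority $2$, and all others have priority $1$.

Consider any run while it reads the block $a^{m_{j+1}}c_{j+1}$. If it is in phase $P$, then $b=\dv{N_2}{m_j}$, except in the first block of the phase, where $b=\bot$. So phase $P$ never ends in its first block, and in later blocks it ends exactly when \eqref{eq:predict} holds. If the run is in phase $C$, then the previous block was counted modulo $N_{c_j}$, and so $b=1-\dv{N_{c_j}}{m_j}$. Hence phase $C$ ends exactly when \eqref{eq:check} holds. An accepting run completes both phases infinitely often, so it reads a word of $L_k$.

Conversely, whenever Eve has a choice on reading $c_j$, let her move to $G(\dv{N_2}{m_j},0)$. Then phase $G$ ends as soon as \eqref{eq:predict} holds. On a word of $L_k$ every phase therefore ends, and her run is accepting.
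\end{proof}

\begin{lemma}\label{lem:large}
Every deterministic parity automaton for $L_k$ has at least $k(k+1)$ states.
\end{lemma}
\begin{proof}
Suppose that $\Dc$ recognises $L_k$ with $n<k(k+1)$ states. From a state $s$, the word $a^\omega$ leads into a cycle of some length $\ell(s)\leq n$. At most one of $N_0,N_1,N_2$ divides $\ell(s)$. For all multiples $m\geq n$ of $\ell(s)$, the path from $s$ on $a^m$ uses the same set of transitions and ends in the same state.

Let $s_0$ be the initial state. Given $s_j$, put $\ell_j=\ell(s_j)$, and let $c_j=0$ if $N_1$ divides $\ell_j$ and $c_j=1$ otherwise. In both cases $N_{c_j}$ does not divide $\ell_j$. Let $s_{j+1}$ be the state reached from $s_j$ on $a^mc_j$, for any multiple $m\geq n$ of $\ell_j$. Choose $K\geq n$ coprime to $N_0N_1N_2$, and set
\[
m_j=K\ell_j\,(N_2N_{c_j})^{c_{j+1}},\qquad m'_j=K\ell_j\,(N_{c_j})^{1-c_{j+1}}.
\]
Let $w=a^{m_0}c_0a^{m_1}c_1\cdots$ and $w'=a^{m'_0}c_0a^{m'_1}c_1\cdots$. In each block, the runs on $w$ and $w'$ use the same set of transitions. So $\Dc$ accepts both words or neither.

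By coprimality, $\dv{N_{c_j}}{m'_j}=1-c_{j+1}$ for all $j$, and hence $w'\notin L_k$. In the same way, $w$ satisfies \eqref{eq:check} for all $j$. It satisfies \eqref{eq:predict} whenever $c_{j+1}=1$. If that happens only finitely often, then for all large $j$ we have $c_j=c_{j+1}=0$. For such $j$, the number $N_1$ divides $\ell_j$, so $N_2$ does not divide $m_j=K\ell_j$, and \eqref{eq:predict} holds again. Thus $w\in L_k$, a contradiction.
\end{proof}

Lemmas~\ref{lem:pruning}, \ref{lem:small}, and~\ref{lem:large} prove the second item of Theorem~\ref{thm:main}. The first strict gap occurs at $k=7$, with $55$ states against at least $56$.

\subsection{Parity automata}\label{sec:parity}
We prove Theorem~\ref{thm:monitor} by induction on the number of priorities. Each step restricts the input to the paths of some graph, so we first restate the theorem in that generality.

\paragraph*{Graphs over a graph}
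Graphs are finite and directed, and may have parallel edges. Strongly connected graphs are required to have an edge. Let $T$ be a graph in which every vertex has an outgoing edge. A \emph{graph over $T$} is a graph $G$ with a morphism to $T$. The image of a vertex, edge, or path is its \emph{label}, and $G_v$ is the set of vertices labelled $v$. A path of $T$ is \emph{readable} in $G$ if it labels a path of $G$. The graph $G$ is \emph{deterministic} if edges leaving the same vertex have distinct labels. It is a \emph{cover} of $T$ if, in addition, each $G_v$ is nonempty and every edge leaving $v$ is readable from every vertex of $G_v$.

\paragraph*{Resolved pairs}
Let $W$ be a set of infinite paths of $T$. A \emph{resolved pair} for $(T,W)$ consists of a graph $A$ over $T$ and a cover $D$ of $T$, both with priorities on their edges, and a morphism $\varphi\colon D\to A$ that preserves labels and priorities, such that:
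\begin{enumerate}
\item[(R1)] every accepting path of $A$ has its label in $W$;
\item[(R2)] every infinite path of $D$ with its label in $W$ is accepting.
\end{enumerate}
Here $A$ stands for an HD automaton and $D$ for its product with a winning strategy. Applying $\varphi$ shows that a path of $D$ is accepting exactly when its label is in $W$. In particular, membership in $W$ does not depend on finite prefixes.

\paragraph*{Monitors}
A \emph{monitor} $M$ for $(T,W)$ has a nonempty finite set $M_v$ of states over each vertex $v$, and these sets are disjoint. To each state in $M_v$ and each edge from $v$ to $v'$, it assigns a priority and a distribution on $M_{v'}$. Adam builds a path of $T$ edge by edge while observing the states of $M$. We require that, from every state and for every strategy of Adam, $M$ is almost surely \emph{correct}: its sequence of priorities is accepting if and only if the path is in $W$.

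\begin{proposition}\label{prop:monitor}
If $(A,D)$ is a resolved pair for $(T,W)$, then $(T,W)$ has a monitor $M$ that uses only priorities of $D$ and satisfies $|M_v|\leq|A_v|$ for every vertex $v$ of $T$.
\end{proposition}

Fix such a pair, and let $d$ be the largest priority of $D$. Call an infinite path of $T$ \emph{exceptional} if always emitting $d$ would be incorrect on it. Thus the exceptional paths are those outside $W$ if $d$ is even, and those in $W$ if $d$ is odd. We first capture these paths by a minimal family of deterministic graphs. For a vertex $t$ of such a graph, $F(t)$ denotes the set of finite paths readable from $t$.

\begin{lemma}\label{lem:components}
There are disjoint, deterministic, strongly connected graphs $T_1,\dots,T_r$ over $T$, with $r\geq0$, and nonempty finite paths $z_j$ readable in $T_j$, such that:
\begin{enumerate}
\item[(a)] every exceptional path has a suffix readable in some $T_j$;
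\item[(b)] every infinite path that is readable in $T_j$ and contains $z_j$ infinitely often is exceptional;
\item[(c)] $z_j$ is not readable in $T_l$ for $l\neq j$, and all paths of $T_j$ labelled $z_j$ end in the same vertex;
\item[(d)] $F(t)\neq F(t')$ for distinct vertices $t,t'$ of the same $T_j$.
\end{enumerate}
\end{lemma}

Let $W_j$ be the set of infinite paths of $T_j$ whose label is in $W$. Monitors for the pairs $(T_j,W_j)$ can be combined as follows: run one of them until the input leaves its graph, then emit $d$ and restart at a random state.

\begin{lemma}\label{lem:glue}
Suppose that each $(T_j,W_j)$ has a monitor $M^j$ with priorities at most $d$. Then $(T,W)$ has a monitor whose states are those of $M^1,\dots,M^r$, together with one fresh state over each vertex of $T$ that labels no vertex of any $T_j$. It uses only $d$ and the priorities of the $M^j$.
\end{lemma}

Both lemmas adapt known ideas and are proved in Appendix~\ref{app:size}. It remains to find the states for the $M^j$ in \emph{disjoint} parts of $A$.

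Call a finite path of $T$ \emph{dead} if it is readable in no $T_j$. By (a), an infinite path with a dead factor in every suffix is not exceptional. By (c) and determinism, we have the following source of dead paths.

\begin{observation}\label{obs:dead}
Let $uv$ be a finite path of $T$. If $u$ contains $z_j$ and labels a path of $T_j$ that ends in $t$, and $v\notin F(t)$, then $uv$ is dead.
\end{observation}

\paragraph*{Sites}
Let $D\times T_j$ be the graph of pairs of vertices, and pairs of edges, with equal labels. Its priorities are taken from $D$. Define $A\times T_j$ in the same way. A \emph{$j$-site} is a bottom strongly connected component $S$ of $D\times T_j$. Since $T_j$ is strongly connected, $S$ is a cover of $T_j$. Its \emph{footprint} $\varphi(S)$ is its image in $A\times T_j$. Conditions (R1) and (R2) are inherited, so $(\varphi(S),S)$ is a resolved pair for $(T_j,W_j)$.

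A \emph{tour} of $S$ is a finite path in $S$ that uses every edge of $S$ and whose label in $T$ contains $z_j$. Any two vertices of $S$ are joined by a tour. Repeating a closed tour forever gives an exceptional label, by (b). Hence the largest priority $h(S)$ of $S$ differs from $d$ in parity, and so $h(S)<d$.

Suppose we choose a $j$-site $S_j$ for each $j$. A \emph{conflict} is a pair of vertices $(x,t)\in S_j$ and $(x',t')\in S_l$, possibly with $j=l$, such that $\varphi(x)=\varphi(x')$ and $t\neq t'$. The next lemma is the heart of the upper bound.

\begin{lemma}\label{lem:separate}
The sites $S_1,\dots,S_r$ can be chosen so that there is no conflict.
\end{lemma}
\begin{proof}
In a conflict, $t$ and $t'$ have the same label. If $j\neq l$, then neither of $F(t)$ and $F(t')$ contains the other, by (c). If $j=l$, then $F(t')\not\subseteq F(t)$ after possibly swapping the two vertices, by (d).

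\smallskip\noindent\emph{Case 1: $d$ is odd.}
We show that any choice works. Take a conflict with $F(t')\not\subseteq F(t)$. Take a closed tour of $S_j$ at $(x,t)$, with label $u$. Take a closed tour of $S_l$ at $(x',t')$ whose label $v$ begins with a path in $F(t')\setminus F(t)$. Their images in $A$ are cycles through the same vertex, and their largest priorities $h(S_j)$ and $h(S_l)$ are even. By (R1), $(uv)^\omega$ is in $W$, so it is exceptional. But $uv$ is dead by Observation~\ref{obs:dead}, a contradiction.

\smallskip\noindent\emph{Case 2: $d$ is even.}
A rejecting cycle of $A$ gives no contradiction, so we remove conflicts one at a time. A progress measure, in the sense of~\cite{Jur00}, decides which site has to move.

Let $S$ and $S'$ be any sites. There is a \emph{jump} from $S$ to $S'$ if there are $(x,t)\in S$, $(y,s)\in S'$, and a finite path $\pi$ of $D$ from $x$ to $y$ whose label is not in $F(t)$. The priority of this jump is the maximum of $h(S')$ and the priorities on $\pi$.

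On every cycle of jumps, the largest priority is even. To see this, join the paths $\pi$ by tours of the sites, projected to $D$. This gives a cycle of $D$ with the same largest priority. A tour followed by the next path $\pi$ has a dead label, by Observation~\ref{obs:dead}. So the infinite repetition of the cycle has a label that is not exceptional, and hence is in $W$. By (R2), this repetition is accepting.

For odd $p<d$, let $\mu_p(S)$ be the largest number of jumps of priority $p$ in a sequence of consecutive jumps that starts at $S$ and has no priority above $p$. This number is finite by the previous paragraph. Put
\[
\mu_{\geq p}(S)=(\mu_{d-1}(S),\mu_{d-3}(S),\dots,\mu_p(S)),\qquad \mu(S)=\mu_{\geq1}(S),
\]
and order these tuples lexicographically. For a jump of priority $c\leq p$ from $S$ to $S'$, the definition gives
\begin{equation}\label{eq:progress}
\mu_{\geq p}(S')\leq\mu_{\geq p}(S),\quad\text{with strict inequality if }c=p.
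\end{equation}

Start from any choice of sites, and repeat the following step as long as there is a conflict. Name the conflict $(x,t)\in S_j$, $(x',t')\in S_l$ so that
\[
\mu(S_j)\leq\mu(S_l)\qquad\text{and}\qquad F(t')\not\subseteq F(t).
\]
This is possible because the second condition is automatic when $j\neq l$, and the first is automatic when $j=l$. In $D\times T_l$, start at the mixed vertex $(x,t')$, read a path of $F(t')\setminus F(t)$, and continue until some $l$-site $R$ is reached. Replace $S_l$ by $R$. The path $\rho$ that we followed has two properties.
\begin{enumerate}
\item[(i)] Its projection to $D$ witnesses a jump from $S_j$ to $R$.
\item[(ii)] Its image in $A\times T_l$ leads from the footprint of the old $S_l$ to the footprint of $R$, because $\varphi(x)=\varphi(x')$.
\end{enumerate}

Suppose that this process never stops. Then for some $l$, the $l$-site is replaced infinitely often. Let $R_0,R_1,\dots$ be its successive values. Let $\rho_i$ be the path used to replace $R_i$ by $R_{i+1}$, and let $c_i$ be the priority of the corresponding jump in (i). Put $p=\limsup_i c_i$.

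The source of the $i$th jump has measure at most $\mu(R_i)$. If $p$ were odd, then by \eqref{eq:progress} the sequence $\mu_{\geq p}(R_i)$ would be eventually nonincreasing and would decrease infinitely often. This is impossible, so $p$ is even.

By (ii), the images of $\rho_0,\rho_1,\dots$ can be joined into one infinite path of $A\times T_l$, by inserting the image of a tour of $R_{i+1}$ after that of $\rho_i$. The largest priority on $\rho_i$ and this tour is $c_i$. The path is therefore accepting, and by (R1) its label is in $W$. But this label is readable in $T_l$ and contains $z_l$ infinitely often. By (b) it is exceptional, and so it is not in $W$. This contradiction shows that the process stops.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monitor}]
We use induction on the number of priorities of $D$. Choose sites $S_1,\dots,S_r$ by Lemma~\ref{lem:separate}. None of them contains the priority $d$; in particular, $r=0$ if $d$ is the only priority. By induction, each $(T_j,W_j)$ has a monitor $M^j$ that uses only priorities of $S_j$ and satisfies $|M^j_t|\leq|\varphi(S_j)_t|$ for all vertices $t$ of $T_j$. Let $M$ be the monitor of Lemma~\ref{lem:glue}.

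As there is no conflict, a vertex $(q,t)$ of any of the footprints is determined by $q$. So the monitors $M^j$ together have at most $|A_v|$ states over a vertex $v$ of $T$. If they have none, then $|M_v|=1\leq|A_v|$, because $D_v$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monitor}]
Let $L=\Lc(\Ac)$. Let $T$ have the finitely many residuals $u^{-1}L$ as vertices, with one edge from $K$ to $a^{-1}K$ for each letter $a$. A path from $K$ is in $W$ if the word it spells is in $K$.

By Fact~\ref{fact:games}(1), Eve has a pure finite-memory winning strategy in the HD game. Let $D$ be the reachable part of the product of $\Ac$ with this strategy, which is a deterministic automaton for $L$. Let $\varphi$ be its projection to $\Ac$, and let $A$ be the image of $\varphi$. If a word $u$ leads to the state $x$ of $D$, then
\[
u^{-1}L=\Lc(D,x)\subseteq\Lc(\Ac,\varphi(x))\subseteq u^{-1}L.
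\]
So labelling each state by its language makes $(A,D)$ a resolved pair for $(T,W)$. Proposition~\ref{prop:monitor} gives a monitor with at most $n$ states. The edges leaving each vertex of $T$ correspond to the letters, so this monitor, started over the vertex $L$, is the required automaton $\Mc$.
\end{proof}

\paragraph*{From monitors to MA automata}
We now let Eve use the monitor as her memory.

\begin{proof}[Proof of the first item of Theorem~\ref{thm:main}]
Let $\Ac$ be HD with $n$ states, and take $\Mc$ from Theorem~\ref{thm:monitor}. Consider the following stochastic game on pairs $(q,m)$ of states of $\Ac$ and $\Mc$, starting from the initial states. In each round Adam picks a letter, Eve picks a transition of $\Ac$ on it, and $\Mc$ takes a random transition on it. Eve wins if the run of $\Ac$ is accepting or the run of $\Mc$ is rejecting. This is a Rabin objective.

Any strategies of the two players together form an adversary for $\Mc$. So almost surely the run of $\Mc$ is accepting exactly when the word is in $\Lc(\Ac)$. Eve therefore wins almost surely by following her winning strategy for the HD game. By Fact~\ref{fact:games}(3), she also wins almost surely with a pure positional strategy $\sigma$.

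Let $\Bc$ have the pairs $(q,m)$ as states. If $\sigma$ picks $q\xrightarrow{a:c}q'$ at $(q,m)$ on the letter $a$, then $\Bc$ has the transitions $(q,m)\xrightarrow{a:c}(q',m')$ for all $a$-successors $m'$ of $m$ in $\Mc$. Runs of $\Bc$ project to runs of $\Ac$ with the same priorities, so $\Lc(\Bc)\subseteq\Lc(\Ac)$.

Consider the memoryless resolver that draws $m'$ as $\Mc$ does. Its plays in the HD game on $\Bc$ are plays of the stochastic game under $\sigma$. Almost surely, if the word is in $\Lc(\Ac)$, then the run of $\Mc$ is accepting, and then so is the run of $\Bc$. Hence $\Lc(\Bc)=\Lc(\Ac)$ and $\Bc$ is MA. It has at most $n^2$ states and uses only priorities of $\Ac$.
\end{proof}

The same proof shows that on $\Ac$ itself, Eve wins the HD game almost surely with $n$ memory states, provided that her memory may be updated at random.

\section{Complexity of class membership}\label{sec:complexity}
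We now turn to deciding whether a given automaton belongs to one of the three classes.

\begin{theorem}\label{thm:complexity}
The following hold for B\"uchi automata and for coB\"uchi automata.
\begin{enumerate}
\item Deciding whether an automaton is MA is NP-complete.
\item It is undecidable whether an automaton is SR, and undecidable whether it is MR.
\end{enumerate}
\end{theorem}

\subsection{Adversarial resolvability}
Checking MA is in NP for all parity automata, and is NP-hard when the number of priorities is unbounded~\cite{HPT25}. The first item of Theorem~\ref{thm:complexity} thus follows from the next lemma, which is proved in Appendix~\ref{app:complexity}.

\begin{lemma}\label{lem:nphard}
Checking MA is NP-hard for B\"uchi automata and for coB\"uchi automata.
\end{lemma}

\subsection{Stochastic resolvability}
It is undecidable whether a \emph{given} resolver is almost-sure~\cite{HPT25}. To handle the existence of a resolver, we take the choice of probabilities away from Eve. We use the standard device of a lottery controlled by both players (compare~\cite{CDGH15}): each picks a number modulo $N$, and the sum decides the outcome.

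Call a probabilistic automaton \emph{faithful} if it accepts with probability $1$ every word on which it has an accepting run. In other words, its probabilities form an almost-sure resolver for the underlying automaton.

\begin{lemma}\label{lem:lottery}
From a probabilistic $[i,j]$-parity automaton $\Pc$ with rational probabilities, one can compute an $[i,j]$-parity automaton $\Ac$ that is MR if $\Pc$ is faithful, and is not SR otherwise.
\end{lemma}
\begin{proof}
Let $N$ be a common denominator of the probabilities of $\Pc$. For each state $q$ and letter $a$, fix a map $\tau_{q,a}$ from $\Zb_N$ onto $\Delta_{q,a}$ that sends the uniform distribution to the distribution of $\Pc$. The automaton $\Ac$ has the alphabet $\Sigma\times\Zb_N$, the states $Q\times\Zb_N$, and a fresh initial state. On any first letter, it moves to any state $(q_0,x)$, with priority $i$. If $\tau_{q,a}(x+y)$ is $q\xrightarrow{a:c}q'$, then $\Ac$ has the transitions
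\[
(q,x)\xrightarrow{(a,y):c}(q',x')\qquad\text{for all }x'\in\Zb_N.
\]
Write an input as a first letter followed by $(a_0,y_0)(a_1,y_1)\cdots$, and let $w=a_0a_1\cdots$. A run is a choice of $x_0,x_1,\dots$, and it follows the run of $\Pc$ on $w$ selected by the sums $x_t+y_t$. So the input is in $\Lc(\Ac)$ exactly when $\Pc$ has an accepting run on $w$.

If Eve picks each $x_t$ uniformly, then on every fixed input the sums are independent and uniform. Hence $\Ac$ is MR if $\Pc$ is faithful.

Conversely, fix an almost-sure resolver for $\Ac$ and a word $w$ with an accepting run in $\Pc$. Draw the $y_t$ independently and uniformly. Every resulting input is in $\Lc(\Ac)$, so by Fubini's theorem the run is accepting with probability $1$. Since $x_t$ is chosen before $y_t$ is read, the sums are again independent and uniform. Thus $\Pc$ accepts $w$ with probability $1$.
\end{proof}

Let $\Fc$ be a probabilistic automaton on finite words, and let $f(u)$ be its probability of accepting $u$. Assume that $f(u)>0$ for all $u$. We extend $\Fc$ by a new letter $\$$ in two ways, the first of which is from~\cite{HPT25}.
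\begin{itemize}
\item In the B\"uchi automaton $\Pc_B$, the letter $\$$ leads to the initial state. It has priority $2$ from final states, and every other transition has priority $1$.
\item In the coB\"uchi automaton $\Pc_C$, the letter $\$$ leads from nonfinal states to the initial state with priority $1$, and from final states to a new sink. All transitions other than those just given priority $1$ have priority $0$.
\end{itemize}

\begin{lemma}\label{lem:faithful}
Each of $\Pc_B$ and $\Pc_C$ is faithful if and only if $\inf_u f(u)>0$.
\end{lemma}
\begin{proof}
On a word with finitely many $\$$, all runs of $\Pc_B$ reject and all runs of $\Pc_C$ accept. On a word $u_1\$u_2\$\cdots$, both automata have an accepting run. By the Borel--Cantelli lemmas, $\Pc_B$ accepts it almost surely exactly when $\sum_t f(u_t)=\infty$. The automaton $\Pc_C$ rejects it with probability $\prod_t(1-f(u_t))$. If $\inf f>0$, then both accept almost surely. Otherwise we can choose $f(u_t)\leq2^{-t-1}$, and then neither does.
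\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:complexity}]
Given $\Fc$ with rational probabilities, it is undecidable whether $\sup f=1$~\cite[Theorem~4]{GO10}. Exchanging final and nonfinal states, it is undecidable whether $\inf f>0$. This remains so under the assumption that $f(u)>0$ for all $u$. Indeed, the assumption is universality of the underlying finite automaton, which is decidable, and $\inf f=0$ when it fails. Now apply Lemmas~\ref{lem:faithful} and~\ref{lem:lottery}.
\end{proof}

An automaton on finite words is \emph{positively resolvable}~\cite{PPS25} if, for some $\lambda>0$, some memoryless resolver accepts every word of its language with probability at least $\lambda$.

\begin{corollary}
Positive resolvability is undecidable.
\end{corollary}
\begin{proof}
Apply the construction of Lemma~\ref{lem:lottery} to $\Fc$ as above. Make the fresh state final, and make $(q,x)$ final when $q$ is. The result accepts every word. The uniform resolver accepts each input that encodes $u$ with probability $f(u)$. For any resolver, $f(u)$ is the average acceptance probability over the choices of the $y_t$. So the result is positively resolvable exactly when $\inf f>0$.
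\end{proof}

Finally, we show that the support of a resolver does not determine whether it is almost-sure. The example adapts a known construction for probabilistic automata~\cite{BGB12,GO10}.

\begin{proposition}
There are a B\"uchi automaton and a coB\"uchi automaton that each have two memoryless resolvers with the same support, exactly one of which is almost-sure.
\end{proposition}
\begin{proof}
For $p_1,p_2\in(0,1)$, define $\Fc$ over $\{a,b\}$ as follows. The first letter leads to $s_1$ or $s_2$, each with probability $1/2$. On $a$, the state $s_i$ loops with probability $p_i$ and otherwise moves to $s'_i$, which loops on $a$. On $b$, the state $s'_i$ moves to $s_i$, and $s_i$ moves to a sink $e_i$. The final states are the initial state, $s_1$, $s'_1$, and $e_2$. If the complete blocks after the first letter of $u$ are $a^{m_1}b,\dots,a^{m_h}b$, then
\[
f(u)=\frac12\prod_{t=1}^h(1-p_1^{m_t})+\frac12\Bigl(1-\prod_{t=1}^h(1-p_2^{m_t})\Bigr).
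\]
For $p_1=p_2$ we get $\inf f=1/2$. Positivity depends only on the support, so $f$ is positive for all parameters. For $p_1=1/2$ and $p_2=1/8$, taking $4^m$ blocks $a^mb$ gives $f(u)\leq\exp(-2^m)+2^{-m}$, so $\inf f=0$. Lemma~\ref{lem:faithful} concludes the proof.
\end{proof}

\section{Discussion}
The three questions that close~\cite{HPT25} all have negative answers. Still, the hope behind the question on size is justified: randomness can replace the exponential memory of an HD resolver at polynomial cost, for any number of priorities.

Our conversion is effective, but it starts from a winning strategy that may be exponentially large. In this respect it falls short of the coB\"uchi construction of~\cite{HPT25}, which runs in polynomial time.

\begin{question}
For a fixed number of priorities, can the MA automaton of Theorem~\ref{thm:main} be computed in polynomial time?
\end{question}

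The conjecture of~\cite{CLW26} on the minimality of layered automata concerns alternating HD automata. Our proof of Lemma~\ref{lem:separate} uses (R1), which can fail in the presence of universal branching.

\begin{question}
Does Theorem~\ref{thm:monitor} hold for alternating HD parity automata?
\end{question}

\appendix

\section{Appendix for Section~\ref{sec:size}}\label{app:size}

\subsection{B\"uchi automata}
\begin{proof}[Proof of Lemma~\ref{lem:pruning}]
Let $\Bc$ be MA, and let $\Dc$ be a deterministic B\"uchi automaton for $L=\Lc(\Bc)$. Fix a memoryless resolver that wins almost surely. Delete the transitions to which it gives probability $0$, and ignore unreachable states. This preserves the language. Every finite path from the initial state now has positive probability. Hence, if such a path reads $u$ and ends in $q$, then
\begin{equation}\label{eq:residual}
\Lc(\Bc,q)=u^{-1}L.
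\end{equation}

An \emph{end component} is a nonempty set $E$ of pairs $(q,a)$ such that the transitions in $\bigcup_{(q,a)\in E}\Delta_{q,a}$ form a strongly connected graph. It is \emph{rejecting} if the largest priority of these transitions is odd. The union of two rejecting end components that share a state is again one, so the maximal ones have disjoint sets of states. Let $Z$ be their union.

We claim that a run that eventually uses only pairs of $Z$ reads a word outside $L$. Such a run eventually stays in one rejecting end component $E$. Suppose that it reads $uv\in L$, where $u$ leads to a state $q$ and $v$ labels a path $\pi$ from $q$ inside $E$. By \eqref{eq:residual}, $v\in\Lc(\Bc,q)$.

Let Adam play $u$. With positive probability Eve is now at $q$. In that case, whenever she is at a state $p$ from then on, Adam picks uniformly a letter $a$ with $(p,a)\in E$. Almost surely every transition of $E$ is taken infinitely often, so Eve's run is rejecting. The states of $\Bc$ and $\Dc$ together evolve as a finite Markov chain. From any reachable state of this chain, some path in $E$ returns Eve to $q$. The whole word $u'$ read by then satisfies $u'v\in L$, by \eqref{eq:residual}. So following a long enough prefix of $\pi$ makes $\Dc$ take a transition of priority $2$. Such a transition is thus always reachable in the chain, and almost surely $\Dc$ takes infinitely many of them. Eve loses with positive probability, and this contradiction proves the claim.

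Now change Eve's objective in the HD game on $\Bc$: she wins if her run is accepting or eventually uses only pairs of $Z$. This is a Rabin objective. Let her follow the resolver against any strategy of Adam. Almost surely, the pairs used infinitely often form an end component all of whose transitions are taken infinitely often, and then she wins. So Adam has no winning strategy, and by Fact~\ref{fact:games}(1) and~(2) Eve has a pure positional one. It defines a deterministic pruning of $\Bc$, which accepts every word of $L$ by the claim.
\end{proof}

\subsection{Parity automata}
The minimisation in the next proof is the classical one for irreducible sofic shifts~\cite[Section~3.3]{LM95}. It plays the role of safe minimisation and centralisation in~\cite{AK22,CLW26}.

\begin{proof}[Proof of Lemma~\ref{lem:components}]
We first find a family that satisfies (a) and (b). Take disjoint copies of all strongly connected subgraphs $C$ of $D$ whose largest priority $h(C)$ differs from $d$ in parity. If an exceptional path is lifted to $D$, the edges used infinitely often form such a subgraph. This gives (a).

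For (b), let $z$ be the label of an edge of $C$, and treat the vertices $s$ of $C$ one after another. If the current $z$ is readable in $C$ from $s$, extend it so that its path from $s$ stays in $C$ and contains the priority $h(C)$. The final $z$ is readable in $C$, and every path of $C$ labelled $z$ contains $h(C)$. Since paths of $D$ are accepting exactly when their label is in $W$, this gives (b).

Among all families of disjoint, deterministic, strongly connected graphs that satisfy (a) and (b) for some choice of the $z_j$, take one with the fewest vertices in total. By K\H{o}nig's lemma, the finite paths readable in a graph determine the infinite ones. Merging the vertices of $T_j$ that have equal sets $F(t)$ gives a deterministic, strongly connected graph over $T$ with the same readable paths. So (d) holds by minimality.

For (c), note that (b) is preserved when $z_j$ is extended to a longer path readable in $T_j$. For each $l\neq j$, some finite path is readable in $T_j$ and not in $T_l$, since otherwise $T_j$ could be dropped. By strong connectivity, we can extend $z_j$ to contain such a path for every $l\neq j$. Next, suppose that the paths of $T_j$ labelled $z_j$ have two distinct end vertices. By (d), we can append to $z_j$ a path that is readable from exactly one of the two. By determinism, the number of end vertices decreases, and it stays positive. Repeating this gives (c).
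\end{proof}

The random restart in the next proof is used for coB\"uchi automata in~\cite{HPT25} and for layered automata in~\cite{CLW26}.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We regard a state of $M^j$ over $t$ as a state of the new monitor $M$ over the label of $t$. Suppose that Adam picks the edge $e$ of $T$ at such a state. If an edge labelled $e$ leaves $t$, then $M$ acts as $M^j$ does on that edge. Otherwise, and always at a fresh state, $M$ \emph{restarts}: it emits $d$ and moves to a uniformly random state over the target of $e$. Let $N$ be the number of states of $M$. Fix a starting state and a strategy of Adam.

\smallskip\noindent\emph{Plays with finitely many restarts.}
Condition on a finite history that ends in a state of $M^j$. Until the next restart, Adam's strategy is a strategy against $M^j$; complete it arbitrarily where it would cause a restart. Neither $W$ nor the parity condition depends on finite prefixes. So the probability that there is no further restart and $M$ is incorrect is $0$. There are countably many finite histories, so the incorrect plays with finitely many restarts have probability $0$.

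\smallskip\noindent\emph{Plays with infinitely many restarts.}
Here the largest recurring priority is $d$, so $M$ is correct unless the path is exceptional. In that case, by (a), there are a time $i$ and a vertex $t$ of some $T_j$ such that the input from time $i$ on is readable from $t$. Fix $i$ and $t$. As long as the input stays readable from $t$, it determines a current vertex of $T_j$. Each restart lands on a state over this vertex with probability at least $1/N$. Once that happens, there is no further restart while the input stays readable. So the probability that the input stays readable forever and there are more than $h$ restarts after time $i$ is at most $(1-1/N)^h$, which tends to $0$. A countable union over $i$ and $t$ completes the proof.
\end{proof}

\section{Appendix for Section~\ref{sec:complexity}}\label{app:complexity}

\begin{proof}[Proof of Lemma~\ref{lem:nphard}]
We reduce from satisfiability of a CNF formula $\psi$ with $n\geq1$ variables and nonempty clauses. Missing transitions lead to a rejecting sink.

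\paragraph*{B\"uchi automata}
By Lemma~\ref{lem:pruning}, the problem is essentially that of determinisability by pruning, whose complexity is studied in~\cite{AKL21}. We give a direct reduction.

A \emph{round} is a word $C\#b_1\#b_2\cdots\#b_n$, where $C$ is a clause and $b\in\{0,1\}^n$. It is \emph{falsifying} if the assignment $b$ falsifies $C$. The automaton reads sequences of rounds and has two modes. It starts in checking mode, where it tests each round deterministically. At the end of a falsifying round, it takes a transition of priority $2$ into guessing mode. All other transitions have priority $1$. In guessing mode it forgets $C$, and on the $i$th $\#$ it guesses a bit $v_i$. At the first $i$ with $b_i\neq v_i$, it reads the rest of the round deterministically and returns to checking mode. If $b=v$, it stays in guessing mode. The automaton has polynomial size, and exactly one nondeterministic state for each variable.

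A run can always leave guessing mode after one round. So the language consists of the sequences with infinitely many falsifying rounds, and it is recognised by a deterministic B\"uchi automaton. A deterministic pruning is an assignment $v$. It rejects a word of the language only by staying in guessing mode forever. All later rounds then carry $v$, so $v$ falsifies a clause. Conversely, if $v$ falsifies $C$, then the pruning rejects the word $(C\#v_1\cdots\#v_n)^\omega$ of the language. So the automaton is determinisable by pruning exactly when $\psi$ is satisfiable. By Lemma~\ref{lem:pruning}, this is also exactly when it is MA.

\paragraph*{CoB\"uchi automata}
Let $\Gamma$ consist of the variables and the clauses, and take the alphabet $\Gamma\cup\{\#\}$. For every literal or clause $s$ there are two states $s$ and $s'$. Let $\gamma(s)$ be the variable of $s$ if $s$ is a literal, and $s$ itself if it is a clause. The initial state is any literal. The transitions are
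\[
s\xrightarrow{\#:0}s',\qquad s'\xrightarrow{\gamma(s):0}s,\qquad
\ell\xrightarrow{\#:0}C',\qquad s'\xrightarrow{g:1}\ell,
\]
for all $s$, all literals $\ell$, all clauses $C$ that contain $\ell$, and all $g\in\Gamma\setminus\{\gamma(s)\}$. An accepting run eventually alternates between $s$ and $s'$ for a single $s$. After a transition of priority $1$, a run can enter any of these loops. So the language is $\bigcup_{g\in\Gamma}(\#\Gamma)^*(\#g)^\omega$.

Given a satisfying assignment, let Eve always move from a false literal $\ell$ to $\ell'$, and choose uniformly everywhere else. Fix $g\in\Gamma$ and a time $i$. As long as Adam repeats $\#g$ from time $i$ on, each transition of priority $1$ gives Eve a probability, bounded away from $0$, of seeing no further one. If $g$ is a variable, she needs to move to its false literal. If $g$ is a clause, she needs to move to one of its true literals and then to $g'$. So the probability that Adam repeats $\#g$ forever from time $i$ and Eve loses is $0$. A countable union over $g$ and $i$ shows that the automaton is MA.

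Conversely, fix a memoryless resolver that wins almost surely. Call a literal $\ell$ \emph{stable} if the resolver moves from $\ell$ to $\ell'$ with probability $1$. For each variable $x$, the word $(\#x)^\omega$ is accepted almost surely, so one of the literals of $x$ is stable. Make one such literal false for each variable. For each clause $C$, the word $(\#C)^\omega$ is accepted almost surely, so the resolver moves from some literal of $C$ to $C'$ with positive probability. That literal is not stable, and hence it is true. Thus $\psi$ is satisfiable.
\end{proof}

\end{document}
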